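\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\prodB}{\prod\nolimits^{\mathrm B}}
\newcommand{\prodec}{\prod\nolimits^{\mathrm{ec}}}
\newcommand{\prodU}{\prod\nolimits_{\cU}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cconv}{\overline{conv}}

\begin{document}

\title{Unitary representations of topological groups as metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Yaacov and Goldbring proved that the continuous unitary representations of a locally compact group form an elementary class of metric structures, whose ultraproduct is the equicontinuous ultraproduct. We determine all topological groups for which this is true: they are the groups satisfying a form of Kazhdan's property (T) at the identity. They include every locally Roelcke precompact group.

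For metrisable abelian groups we also settle the problem with no requirement on the ultraproduct: the class is elementary if and only if Bochner's theorem holds for the group. Finally, we extend the relation between property (T) and the definability of invariant vectors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ben Yaacov and Goldbring \cite{BG} propose three tests for a presentation of a class of objects as metric structures. The structures should be closed under ultraproducts, they should form an elementary class, and their ultraproduct should be the one that the objects already possess. For continuous unitary representations, this intrinsic construction is the \emph{equicontinuous ultraproduct}, which makes sense for any topological group $G$. The main result of \cite{BG} is a presentation that passes all three tests when $G$ is locally compact. Its sorts are obtained by applying members of $L^1(G)$ to the unit ball, so it depends on Haar measure.

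Their method also applies when some $C^*$-algebra happens to have the same representations as $G$ (a host algebra, see Grundling \cite{Gr}). This is the case for oligomorphic groups, whose representations are sums of irreducible ones by Tsankov \cite{Ts}. In another direction, Ivanov \cite{Iv} treats metric groups and their representations with moduli of continuity prescribed in advance. These results leave open which groups satisfy the conclusion of \cite{BG}.

We answer this question. For a vector $\xi$ and $X\subseteq G$, write $\rho_\xi(X)=\sup_{g\in X}\|g\xi-\xi\|$. Say that $G$ is \emph{Kazhdan at the identity} if
\[
\forall U\ \exists V\ \forall W\ \exists F\subseteq U\text{ finite}\ \ \forall\xi\qquad \rho_\xi(V)\le 3\rho_\xi(F\cup W).
\]
Here $U,V,W$ are neighbourhoods of the identity, and $\xi$ ranges over the vectors of all continuous unitary representations. Our main result, Theorem~\ref{thm:Main}, is that \emph{the representations of an arbitrary topological group admit a presentation passing the three tests if and only if the group is Kazhdan at the identity}.

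The inequality is automatic when $V\subseteq WFW$. The theorem of \cite{BG} therefore extends to all locally Roelcke precompact groups (see \cite{Zi,BT}). Besides the locally compact groups, these include the automorphism groups of all separably categorical metric structures, and the isometry groups of the Hilbert space, of the infinite-dimensional hyperbolic space and of the Urysohn space. There are further examples: for discrete $\Gamma$, the group $\Gamma^{\mathbb N}$ is Kazhdan at the identity exactly when $\Gamma$ has property (T).

In \cite{BG}, sorts given by moduli of continuity are set aside because their ultraproducts may be missing points. We return to these sorts, with a smoothing lemma for H\"older exponent $1/2$ in place of convolution. This lemma holds for every group, and it suffices in the locally Roelcke precompact case. In general we also have to average along a chain of moduli. For the converse, we test whether the equicontinuous ultraproduct is associative. This idea comes from Zucker \cite{Zu}, who studies the corresponding Fubini property for ultracoproducts of flows, where locally Roelcke precompact groups also play a special role.

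One may also drop the third test. For metrisable abelian groups we prove that an elementary presentation then exists if and only if Bochner's theorem holds (Theorem~\ref{thm:Bochner}). Thus the additive group $\ell^2$ admits none, while $\mathbb Z^{\mathbb N}$ admits one, but none with the equicontinuous ultraproduct. For non-abelian groups we leave this version of the problem open.

The smoothing lemma is proved in Section~\ref{sec:Moduli}, and presentations are defined in Section~\ref{sec:Ultra}. Section~\ref{sec:Main} contains the main theorem, and Section~\ref{sec:Examples} the examples, with explicit axioms in the locally Roelcke precompact case. Abelian groups are treated in Section~\ref{sec:Abelian}. In Section~\ref{sec:T} we consider invariant vectors, and remove the hypothesis of compact generation from the characterisation of property (T) in \cite{BG}.

\section{Moduli of continuity}\label{sec:Moduli}

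We fix a topological group $G$. A \emph{neighbourhood} is a neighbourhood of the identity. A \emph{unitary action} of $G$ on a complex Hilbert space need not be continuous, and a \emph{representation} is a continuous unitary action. For subsets of a Hilbert space, $A\subseteq_\eps B$ means that $d(a,B)\le\eps$ for all $a\in A$.

A \emph{semi-norm} on $G$ is a function $\sigma\colon G\to[0,\infty)$ with $\sigma(1)=0$, $\sigma(g^{-1})=\sigma(g)$ and $\sigma(gh)\le\sigma(g)+\sigma(h)$. Its square root is again a semi-norm. Every vector $\xi$ of a unitary action defines a semi-norm $\rho_\xi(g)=\|g\xi-\xi\|$, and $|\rho_\xi-\rho_\zeta|\le2\|\xi-\zeta\|$. By the Birkhoff--Kakutani construction, for each neighbourhood $U$ we may fix a continuous semi-norm $\sigma_U\le1$ which equals $1$ outside $U$.

\begin{dfn}
A \emph{modulus} is a function $r\colon G\to[0,\infty)$ that vanishes and is continuous at the identity. For a representation $E$, let
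\[
B_r(E)=\{\xi\in E:\|\xi\|\le1,\ \rho_\xi\le r\}.
\]
\end{dfn}

This is a closed convex set containing $0$. Any contractive intertwiner $E\to E'$ sends $B_r(E)$ into $B_r(E')$.

For $\sigma=0$, the next lemma is the classical minimal norm argument of Alaoglu and Birkhoff \cite{AB}. The role of the exponent $1/2$ is analogous to its role in Minty's extension theorem \cite{Mi}.

\begin{lem}\label{lem:Smooth}
Let $\sigma$ be a semi-norm, let $\delta\ge0$, and let $\xi$ be a vector of a unitary action such that $\rho_\xi^2\le\sigma+\delta^2$. Then there is $\zeta\in\cconv(G\xi)$ with $\|\zeta-\xi\|\le\delta$ and $\rho_\zeta^2\le\sigma$.
\end{lem}

\begin{proof}
Let $C$ be the closed convex hull of the pairs $(g\xi,t)$ with $g\in G$ and $t\ge\sigma(g)$. The function $\|\zeta\|^2+t$ is convex and continuous, and has bounded sublevel sets in $C$. It therefore attains its minimum at some $(\zeta,t)\in C$. Since $(\xi,0)\in C$, we have $\|\zeta\|^2+t\le\|\xi\|^2$.

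By hypothesis, the affine inequality $2\|\xi\|^2-2\operatorname{Re}\langle\zeta',\xi\rangle\le t'+\delta^2$ holds at each generator $(\zeta',t')$ of $C$, hence throughout $C$. Consequently
\[
\|\zeta-\xi\|^2\le\|\zeta\|^2-\|\xi\|^2+t+\delta^2\le\delta^2.
\]

For $h\in G$, the map $(\zeta',t')\mapsto(h\zeta',t'+\sigma(h))$ sends generators to generators, so it sends $C$ into itself. Hence $\bigl((1-\lambda)\zeta+\lambda h\zeta,\ t+\lambda\sigma(h)\bigr)\in C$ for $0<\lambda<1$. By minimality,
\[
\|\zeta\|^2+t\le\|\zeta\|^2-\lambda(1-\lambda)\rho_\zeta(h)^2+t+\lambda\sigma(h).
\]
Thus $(1-\lambda)\rho_\zeta(h)^2\le\sigma(h)$, and we let $\lambda\to0$.
\end{proof}

Put $r_U=2\sqrt{\sigma_U}$, a continuous semi-norm. If $\|\xi\|\le1$, then $\rho_\xi^2\le4\sigma_U+\rho_\xi(U)^2$, so the lemma gives
\begin{equation}\label{eq:Smooth}
d\bigl(\xi,B_{r_U}(E)\bigr)\le\rho_\xi(U).
\end{equation}

\section{Ultraproducts and presentations}\label{sec:Ultra}

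Let $(E_i)$ be representations and $\cU$ an ultrafilter on the index set. ``For most $i$'' refers to $\cU$. An ultrafilter on a directed set is always chosen to contain the final segments.

The Hilbert space ultraproduct $\prodB_\cU E_i$ carries a unitary action of $G$. For uniformly bounded non-empty sets $A_i\subseteq E_i$, let $\prodU A_i$ be the set of all $[\xi_i]$ with $\xi_i\in A_i$. It is closed when the $A_i$ are, and its distance from any $[\xi_i]$ is $\lim_\cU d(\xi_i,A_i)$.

Following \cite[Section~3]{BG}, the \emph{equicontinuous ultraproduct} $\prodec_\cU E_i$ is the closure of the set of those $[\xi_i]$ for which one continuous semi-norm dominates all the $\rho_{\xi_i}$. It is a closed invariant subspace, and a representation.

\begin{lem}\label{lem:Ec}
For $\xi=[\xi_i]\in\prodB_\cU E_i$ and any neighbourhood $U$, we have
\[
d\bigl(\xi,\prodec_\cU E_i\bigr)\le\lim\nolimits_\cU\rho_{\xi_i}(U).
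\]
Moreover, $\xi\in\prodec_\cU E_i$ if and only if $\inf_U\lim_\cU\rho_{\xi_i}(U)=0$.
\end{lem}

\begin{proof}
After scaling, the inequality follows from \eqref{eq:Smooth}, and it yields one implication. For the other, the infimum is a $2$-Lipschitz function of $\xi$ which vanishes on a dense subset of $\prodec_\cU E_i$.
\end{proof}

In particular, for every modulus $r$,
\begin{equation}\label{eq:Easy}
\prodU B_r(E_i)\subseteq B_r\bigl(\prodec_\cU E_i\bigr).
\end{equation}

Since we shall prove that some presentations do not exist, we need a general definition.

\begin{dfn}\label{dfn:Presentation}
A \emph{presentation} of the representations of $G$ assigns to each representation $E$ a metric structure $M(E)$ in a fixed many-sorted language, of any size. Some of the sorts are designated as \emph{vector sorts}, and we require the following.
\begin{enumerate}
\item[(a)] Each vector sort $S$ is interpreted as a non-empty closed set $S(E)\subseteq E$, with the norm metric, bounded independently of $E$. These sets generate $E$ as a representation.
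\item[(b)] For $g\in G$, the function $\langle gx,y\rangle$ on any pair of vector sorts is a definable predicate, uniformly in $E$.
\item[(c)] Every isomorphism of representations $u\colon E\to E'$ agrees on the vector sorts with an isomorphism $M(E)\to M(E')$.
\end{enumerate}
The presentation is \emph{elementary}, or \emph{closed under ultraproducts}, if the class of structures isomorphic to some $M(E)$ is so.
\end{dfn}

Suppose that a presentation is closed under ultraproducts, and let $H\subseteq\prodB_\cU E_i$ be the closed invariant subspace generated by the sets $\prodU S(E_i)$. There is an isomorphism $\prodU M(E_i)\to M(E')$ for some $E'$. By (a) and (b), it induces an equivariant unitary $H\to E'$. So $H$ is a representation, and by (c),
\begin{equation}\label{eq:Logical}
M(H)\cong\prodU M(E_i),\qquad S(H)=\prodU S(E_i).
\end{equation}
We call $H$ the \emph{logical ultraproduct}. A presentation is \emph{compatible} if it is closed under ultraproducts and $H=\prodec_\cU E_i$ always holds.

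In these terms, \cite{BG} constructs a compatible elementary presentation for every locally compact group. Condition (b) holds there because, on each sort, $g$ is a uniform limit of the operators $\pi(\delta_g*e_\alpha)$, where $(e_\alpha)$ is an approximate identity.

For Polish groups, the equicontinuous ultraproduct is the largest that any presentation can have. Compatibility then just says that no equicontinuous vector is lost.

\begin{prp}
If $G$ is Polish and a presentation is closed under ultraproducts, then its logical ultraproduct is always contained in the equicontinuous one.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:Ec}, it suffices to show, for each vector sort $S$, that the $\rho_\xi$ with $\xi\in S(E)$ and $E$ arbitrary are equicontinuous at the identity. Otherwise there are $\eps>0$ and $\xi_n\in S(E_n)$ with $\rho_{\xi_n}(U_n)>2\eps$, where $(U_n)$ is a decreasing basis of neighbourhoods. We may assume that $(\rho_{\xi_n})$ converges on a countable dense set. All its pointwise ultralimits are continuous, since logical ultraproducts are representations. Hence the sequence converges pointwise to a continuous function $\rho$.

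The closed sets $A_N=\bigcap_{n\ge N}\{\rho_{\xi_n}\le\eps\}$ cover $\{\rho<\eps\}$. By Baire's theorem, some $A_N^{-1}A_N$ is a neighbourhood. On it, $\rho_{\xi_n}\le2\eps$ for all $n\ge N$, a contradiction.
\end{proof}

\begin{dfn}
An \emph{admissible sort} assigns to each representation $E$ a closed convex subset $S(E)$ of its unit ball, containing $0$, such that contractive intertwiners $E\to E'$ send $S(E)$ into $S(E')$, and
\[
S\bigl(\prodec_\cU E_i\bigr)=\prodU S(E_i)
\]
for all ultraproducts.
\end{dfn}

\begin{fct}[{see \cite[Section~5]{BBHU}}]\label{fct:Elementary}
A class of metric structures that is closed under isomorphisms, ultraproducts and elementary substructures is elementary.
\end{fct}

\begin{prp}\label{prp:Admissible}
Let $\mathcal S$ be a set of admissible sorts which together generate every representation. Let $M(E)$ have the sorts $S(E)$ for $S\in\mathcal S$, with predicates for the real and imaginary parts of all $\langle gx,y\rangle$. This is a compatible elementary presentation, and embeddings $M(E)\to M(E')$ correspond exactly to isometric intertwiners $E\to E'$.
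\end{prp}

\begin{proof}
An isometric intertwiner restricts to an embedding. An embedding preserves all $\langle gx,y\rangle$, so it extends uniquely to an isometric intertwiner. By admissibility, $\prodU M(E_i)=M(\prodec_\cU E_i)$. We thus have a compatible presentation.

Let $N\preceq M(E)$, and let $E'\subseteq E$ be the subrepresentation generated by $N$. Using the inclusion and the orthogonal projection, we see that $S(E')=S(E)\cap E'\supseteq S^N$. Conversely, let $\xi\in S(E')$ and $\eps>0$. Choose a linear combination $\eta$ of translates of members of $N$ with $\|\xi-\eta\|<\eps$. Then $\inf_{x\in S}\|x-\eta\|$ is a formula with parameters in $N$. Its value is less than $\eps$ in $M(E)$, hence in $N$, so $d(\xi,S^N)<2\eps$. As $S^N$ is complete, $\xi\in S^N$. Therefore $N=M(E')$, and Fact~\ref{fct:Elementary} applies.
\end{proof}

\section{Groups that are Kazhdan at the identity}\label{sec:Main}

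\begin{dfn}\label{dfn:Kazhdan}
Let $c\ge1$. The group $G$ is \emph{Kazhdan at the identity with constant $c$} if for every neighbourhood $U$ there is a neighbourhood $V$ with the following property. For every neighbourhood $W$ there is a finite $F\subseteq U$ such that
\[
\rho_\xi(V)\le c\,\rho_\xi(F\cup W)
\]
for every vector $\xi$ of every representation. When no constant is mentioned, $c=3$.
\end{dfn}

In the next three lemmas we assume this property, for some constant $c$, and construct admissible sorts. To measure the missing points, let $e(r,s)$, for moduli $r$ and $s$, be the least $\eps\ge0$ such that
\[
B_r\bigl(\prodec_\cU E_i\bigr)\subseteq_\eps\prodU B_s(E_i)
\]
for all ultraproducts. If $e(r,s)=0$, this is an inclusion. Taking a principal ultrafilter, we also have $B_r(E)\subseteq_{e(r,s)}B_s(E)$ for every $E$.

\begin{lem}\label{lem:Lift}
For every modulus $r$ there is a modulus $r^+\ge r$ with $e(r,r^+)=0$.
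\end{lem}

\begin{proof}
For $n\ge1$, let $V_n$ correspond to $U_n=\{r\le2^{-n}/c\}$ in Definition~\ref{dfn:Kazhdan}, and let $V_0=G$. Set $\sigma=\sum_{n\ge1}4^{2-n}\sigma_{V_n}$, a continuous semi-norm.

Let $\xi=[\xi_i]\in B_r(\prodec_\cU E_i)$, with $\|\xi_i\|\le1$. Given $n\ge1$, Lemma~\ref{lem:Ec} provides $W$ with $\lim_\cU\rho_{\xi_i}(W)\le2^{-n}/c$. The corresponding $F\subseteq U_n$ is finite, so $\lim_\cU\rho_{\xi_i}(F)=\rho_\xi(F)\le2^{-n}/c$. Hence $\lim_\cU\rho_{\xi_i}(V_n)\le2^{-n}$.

Fix $N\ge1$. For most $i$ we have $\rho_{\xi_i}(V_n)\le2^{1-n}$ for all $0\le n\le N$. Any $g\notin V_N$ belongs to $V_{n-1}\setminus V_n$ for some $1\le n\le N$, and then $\rho_{\xi_i}(g)^2\le4^{2-n}\le\sigma(g)$. Thus $\rho_{\xi_i}^2\le\sigma+4^{1-N}$ on all of $G$. By Lemma~\ref{lem:Smooth}, $\xi_i$ is within $2^{1-N}$ of $B_{\sqrt\sigma}(E_i)$. Since $N$ is arbitrary, $r^+=\max(r,\sqrt\sigma)$ is as required.
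\end{proof}

\begin{lem}\label{lem:Interpolate}
For moduli $r,s$ and $\eps>0$, there is a modulus $r'\ge r$ with $e(r,r')=0$ and $e(r',s)\le e(r,s)+\eps$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:Lift} twice to obtain $r^+$ and $r^{++}$. We claim that there are a finite $F\subseteq G$ and $\delta>0$ such that, for all $E$ and $\xi\in B_{r^{++}}(E)$,
\begin{equation}\label{eq:Finite}
\rho_\xi\le r+2\delta\text{ on }F\quad\Longrightarrow\quad d\bigl(\xi,B_s(E)\bigr)\le e(r,s)+\eps.
\end{equation}
Otherwise, choose a counterexample for each $(F,\delta)$, and take an ultraproduct as $F$ increases and $\delta\to0$. By \eqref{eq:Easy}, the resulting vector belongs to the equicontinuous ultraproduct. It lies in $B_r$, at distance at least $e(r,s)+\eps$ from the ultraproduct of the sets $B_s$. This contradicts the definition of $e(r,s)$.

Let $r'=\min(r^+,r+\delta)$ on $F$, and $r'=r^+$ elsewhere. Then $r\le r'\le r^+$, so $r'$ is a modulus. A vector of $B_r(\prodec_\cU E_i)$ has representatives $\xi_i\in B_{r^+}(E_i)$. Most of them satisfy $\rho_{\xi_i}\le r+\delta$ on $F$, whence $e(r,r')=0$. A vector of $B_{r'}(\prodec_\cU E_i)$ has representatives $\xi_i\in B_{r^{++}}(E_i)$. Most of them satisfy the hypothesis of \eqref{eq:Finite}, whence the bound on $e(r',s)$.
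\end{proof}

We now build a chain of moduli, as in the proof of Urysohn's lemma, and average along it.

\begin{lem}\label{lem:Average}
For every modulus $r$ there is an admissible sort $S_r\supseteq B_r$. Moreover, $S_r\subseteq B_s$ for some modulus $s$.
\end{lem}

\begin{proof}
Start with $r_0=r$ and $r_1=r^+$, and insert midpoints by Lemma~\ref{lem:Interpolate}, with errors whose total sum is less than $1$. We obtain moduli $r_t\ge r$, for dyadic $t\in[0,1]$, such that
\begin{equation}\label{eq:Chain}
\sum_{0\le k<2^n}e\bigl(r_{k/2^n},r_{(k+1)/2^n}\bigr)\le1\qquad\text{for all }n.
\end{equation}
Write $K_t=B_{r_t}$, and consider the Minkowski averages
\[
R_n(E)=2^{-n}\sum_{0\le k<2^n}K_{k/2^n}(E).
\]
These are convex subsets of the unit ball. They contain $B_r(E)$ and are respected by contractive intertwiners.

Let $h=2^{-n-1}$. Let $A$ and $A'$ be the sums of the sets $K_{kh}(E)$ over even and over odd $k<2^{n+1}$, respectively. By convexity $R_n(E)=h(A+A)$, while $R_{n+1}(E)=h(A+A')$. Moving each summand one step up the chain, \eqref{eq:Chain} gives $A\subseteq_1A'$. Doing the same for $A'$, except that its last summand is replaced by $0\in K_0(E)$, gives $A'\subseteq_2A$. The Hausdorff distance between $R_n(E)$ and $R_{n+1}(E)$ is therefore at most $2^{-n}$.

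By completeness, the closed set
\[
S_r(E)=\bigl\{\xi\in E:d(\xi,R_n(E))\to0\bigr\}
\]
is at Hausdorff distance at most $2^{1-n}$ from $R_n(E)$. It is a convex subset of the unit ball, contains $B_r(E)$, and is respected by contractive intertwiners. Each $R_n$ is contained in $B_{s_n}$, where $s_n=\max_kr_{k/2^n}$. Hence $S_r\subseteq B_s$ for the modulus $s=\inf_n(s_n+2^{2-n})$.

Finally, for any ultraproduct we have
\[
\prodU R_n(E_i)\subseteq R_n\bigl(\prodec_\cU E_i\bigr)\subseteq_{2^{1-n}}\prodU R_n(E_i).
\]
The first inclusion follows from \eqref{eq:Easy}. For the second, approximate the summand in $K_{k/2^n}(\prodec_\cU E_i)$ by a member of $\prodU K_{(k+1)/2^n}(E_i)$, discard the last summand, and use \eqref{eq:Chain}. Letting $n\to\infty$, the closed sets $S_r(\prodec_\cU E_i)$ and $\prodU S_r(E_i)$ are at Hausdorff distance zero, and so are equal.
\end{proof}

For ultrafilters $\cU$ on $I$ and $\cV$ on $J$, let $\cU\otimes\cV$ be the ultrafilter on $I\times J$ that computes the iterated limit $\lim_{i\to\cU}\lim_{j\to\cV}$. We identify $\prodB_{\cU\otimes\cV}E_{ij}$ with $\prodB_\cU\prodB_\cV E_{ij}$. The equicontinuous ultraproduct is \emph{associative} if, under this identification, we always have
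\[
\prodec_{\cU\otimes\cV}E_{ij}=\prodec_\cU\prodec_\cV E_{ij}.
\]

\begin{thm}\label{thm:Main}
For any topological group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The representations of $G$ admit a compatible elementary presentation.
\item[(ii)] The equicontinuous ultraproduct of representations of $G$ is associative.
\item[(iii)] $G$ is Kazhdan at the identity.
\item[(iv)] $G$ is Kazhdan at the identity with some constant.
\end{enumerate}
In this case the presentation can be chosen with convex sorts, and so that embeddings of structures correspond exactly to isometric intertwiners. If $G$ is metrisable, one sort suffices. If $G$ is also separable, the language can be taken countable.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{eq:Logical}, both spaces are generated by the sets
\[
\prod\nolimits_{\cU\otimes\cV}S(E_{ij})=\prodU\prod\nolimits_\cV S(E_{ij}),
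\]
where $S$ ranges over the vector sorts.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails for $U$. For every neighbourhood $V$ there is then a neighbourhood $W_V$ such that, for every finite $F\subseteq U$, some vector $\eta$ of some representation satisfies
\[
\rho_\eta(V)=0.3,\qquad\rho_\eta(F\cup W_V)<0.1.
\]
We replace $\eta$ with a unit vector by Schoenberg's device. The continuous function
\[
\exp\bigl(-\rho_\eta(g)^2/2\bigr)=e^{-\|\eta\|^2}\exp\bigl(\operatorname{Re}\langle g\eta,\eta\rangle\bigr)
\]
is positive definite, since sums and products of positive definite functions are. It is therefore the coefficient of a unit vector $\xi_{V,F}$ in a representation $E_{V,F}$, and $\rho_{\xi_{V,F}}^2=2-2\exp(-\rho_\eta^2/2)$. As $t-t^2/4\le2-2e^{-t/2}\le t$ for $t\ge0$, we get
\[
\rho_{\xi_{V,F}}(V)\ge0.29,\qquad\rho_{\xi_{V,F}}(F\cup W_V)\le0.1.
\]

Take ultrafilters $\cU$ on the directed set of neighbourhoods, and $\cV$ on that of finite subsets of $U$. For fixed $V$, let $\xi_V=[\xi_{V,F}]\in\prodB_\cV E_{V,F}$, so that $\rho_{\xi_V}(U)\le0.1$. Let $\xi_V'$ be its orthogonal projection to $E_V=\prodec_\cV E_{V,F}$. By Lemma~\ref{lem:Ec}, applied to $W_V$, we have $\|\xi_V-\xi_V'\|\le0.1$.

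The projection commutes with $G$, so $\rho_{\xi_V'}(U)\le0.1$. By \eqref{eq:Smooth} there is $\zeta_V\in B_{r_U}(E_V)$ with $\|\xi_V'-\zeta_V\|\le0.1$. The two differences are orthogonal, whence $\|\xi_V-\zeta_V\|\le\sqrt2/10$.

Since $r_U$ does not depend on $V$, the vector $[\zeta_V]$ belongs to $\prodec_\cU E_V$. By (ii), it equals some $[\zeta_{V,F}]\in\prodec_{\cU\otimes\cV}E_{V,F}$. Any fixed neighbourhood contains most $V$, so Lemma~\ref{lem:Ec} gives $\lim_{\cU\otimes\cV}\rho_{\zeta_{V,F}}(V)=0$. We reach the contradiction
\[
0.29\le\lim\nolimits_{\cU\otimes\cV}\rho_{\xi_{V,F}}(V)\le2\sqrt2/10<0.283.
\]

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). Every $\xi$ in the unit ball of a representation belongs to $B_{\rho_\xi}$. The sorts $S_r$ of Lemma~\ref{lem:Average} therefore generate every representation, and Proposition~\ref{prp:Admissible} applies.

If $G$ is metrisable, choose a continuous semi-norm $\sigma$ whose balls form a basis of neighbourhoods. For $\|\xi\|\le1$ and $\eps>0$ we have $\rho_\xi^2\le n\sigma+\eps^2$ for large $n$. By Lemma~\ref{lem:Smooth}, $\xi$ is within $\eps$ of $B_{\sqrt{n\sigma}}(E)\subseteq\sqrt n\,B_{\sqrt\sigma}(E)$. So the single sort $S_{\sqrt\sigma}$ suffices. On this sort, $|\langle gx,y\rangle-\langle hx,y\rangle|\le s(h^{-1}g)$ for a fixed modulus $s$. It is thus enough to name the predicates for $g$ in a dense set, the others being uniform limits of these.
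\end{proof}

\section{Locally Roelcke precompact groups and other examples}\label{sec:Examples}

A set $A\subseteq G$ is \emph{Roelcke precompact} if for every neighbourhood $W$ there is a finite $F$ with $A\subseteq WFW$. Applying this to a symmetric $W'$ with $W'W'\subseteq W$, we see that $F$ may be chosen inside $A$. The group is \emph{locally Roelcke precompact} if it has a Roelcke precompact neighbourhood.

\begin{cor}\label{cor:Roelcke}
The representations of any locally Roelcke precompact group admit a compatible elementary presentation.
\end{cor}

\begin{proof}
Given $U$, choose a Roelcke precompact neighbourhood $V\subseteq U$. Given $W$, choose a finite $F\subseteq V$ with $V\subseteq WFW$. Then $\rho_\xi(V)\le3\rho_\xi(F\cup W)$.
\end{proof}

For these groups no averaging is needed, and the theory can be written down. Let $\sigma$ range over the continuous semi-norms for which $\{\sigma<4\}$ is Roelcke precompact. The sets $B_{\sqrt\sigma}(E)$ cover the unit ball: for a given $\xi$, take $\sigma=4\sigma_V+2\rho_\xi$ with $V$ Roelcke precompact.

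Suppose that $\|\xi\|\le1$, that $\rho_\xi$ and $\sigma$ are at most $\eps$ on $W$, and that $\{\sigma<4\}\subseteq WFW$ with $F$ finite. For $g\in WfW$ we have $\rho_\xi(g)^2\le\rho_\xi(f)^2+8\eps$ and $\sigma(f)\le\sigma(g)+2\eps$. Outside $WFW$ we have $\rho_\xi^2\le4\le\sigma$. By Lemma~\ref{lem:Smooth},
\begin{equation}\label{eq:Full}
d\bigl(\xi,B_{\sqrt\sigma}(E)\bigr)^2\le\max_{f\in F}\bigl(\rho_\xi(f)^2-\sigma(f)\bigr)_++10\eps.
\end{equation}
By Lemma~\ref{lem:Ec}, for each $\eps$ this applies, with fixed $W$ and $F$, to most representatives of a given vector of $B_{\sqrt\sigma}(\prodec_\cU E_i)$. Together with \eqref{eq:Easy}, this shows that $B_{\sqrt\sigma}$ is itself admissible. The resulting class has the following axioms.
\begin{enumerate}
\item The kernel $\bigl((g,x),(h,y)\bigr)\mapsto\langle h^{-1}gx,y\rangle$ is Hermitian and positive semi-definite, and induces the metric of each sort.
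\item On the sort associated to $\sigma$, we have $\|x\|\le1$ and $\rho_x(g)^2\le\sigma(g)$ for each $g\in G$.
\item For each $\sigma$, each $\eps>0$ and each formal linear combination $\eta$ of translates of variables, the inequality \eqref{eq:Full} holds for the distance from $\xi=\eta/\max(1,\|\eta\|)$ to the sort associated to $\sigma$. Here $W$ and $F$ are chosen in advance, as all values of $\eta$ obey a common modulus.
\end{enumerate}
Indeed, by the first two schemes, a model generates a representation $E$ in which each sort is a closed subset of $B_{\sqrt\sigma}(E)$. The third scheme makes it dense there.

The next example explains our terminology. When $\Gamma$ is infinite, the group in it is not locally Roelcke precompact.

\begin{prp}\label{prp:Power}
For a discrete group $\Gamma$, the group $G=\Gamma^{\mathbb N}$ is Kazhdan at the identity if and only if $\Gamma$ has property (T).
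\end{prp}

\begin{proof}
Let $G_n$ be the open normal subgroup of sequences whose first $n$ coordinates are trivial. Suppose that $G$ is Kazhdan at the identity. Take $U=G$, find $n$ with $G_n\subseteq V$, and take $W=G_{n+1}$. Consider the representations that factor through coordinate $n+1$. We obtain a finite $F'\subseteq\Gamma$ such that $\rho_\xi(\Gamma)\le3\rho_\xi(F')$ in all representations of $\Gamma$. By Lemma~\ref{lem:Smooth} with $\sigma=0$, $F'$ is a Kazhdan set.

Conversely, let $\Gamma$ have property (T). Given $U$, take $V=G_n\subseteq U$. Given $W$, take $m>n$ with $G_m\subseteq W$. The group $\Lambda=G_n/G_m\cong\Gamma^{m-n}$ has a finite symmetric Kazhdan set $Q\ni1$. The operator $\frac12+\frac1{2|Q|}\sum_{g\in Q}g$ has norm bounded away from $1$ in representations of $\Lambda$ without invariant vectors. Some fixed power of it therefore has norm at most $1/2$ there. Let $F\subseteq G_n$ be a finite lift of the support of that power.

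For any vector $\zeta$ of such a representation, some $g\in F$ satisfies $\operatorname{Re}\langle g\zeta,\zeta\rangle\le\|\zeta\|^2/2$, that is, $\rho_\zeta(g)\ge\|\zeta\|$. Hence, in a representation $E$ of $G$, every $\zeta\in E^{G_m}$ is within $\rho_\zeta(F)$ of $E^{G_n}$.

Now let $\xi\in E$, and let $\zeta$ be its projection to $E^{G_m}$. Then $\|\xi-\zeta\|\le\rho_\xi(W)$, by Lemma~\ref{lem:Smooth} for $G_m$ with $\sigma=0$. Also $\rho_\zeta(F)\le\rho_\xi(F)$, since $G_m$ is normal. By orthogonality $d(\xi,E^{G_n})\le\sqrt2\,\rho_\xi(F\cup W)$, so $\rho_\xi(V)\le2\sqrt2\,\rho_\xi(F\cup W)$.
\end{proof}

\section{Abelian groups}\label{sec:Abelian}

Among closed abelian subgroups of unitary groups, the hypothesis of local compactness in \cite{BG} cannot be weakened.

\begin{prp}
Let $G$ be an abelian group whose topology is induced by its representations. Then $G$ is Kazhdan at the identity if and only if it is locally precompact.
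\end{prp}

\begin{proof}
A locally precompact group is locally Roelcke precompact. Conversely, let $V$ correspond to $U=G$. The sets $\{\rho_\xi<\eps\}$ form a basis of neighbourhoods, so it suffices to show that $V\xi$ is precompact for every unit vector $\xi$. If it is not, some net in $V$ converges weakly to an operator $a$ with $\|a\xi\|<1$. Passing to a tensor power, we may assume that $\|a\xi\|<1/4$.

Let $F$ correspond to $W=\{\rho_\xi\le1/32\}$, and let $p$ be the projection onto $\mathbb C\xi$. Averaging $hph^{-1}$ over a finite F{\o}lner set, we obtain a positive operator $T$ of trace one with $\|gTg^{-1}-T\|_1\le1/16$ for $g\in F$. By commutativity, $\|gTg^{-1}-T\|_1\le2\rho_\xi(g)\le1/16$ for $g\in W$ as well.

View $T^{1/2}$ as a unit vector of the conjugation representation on Hilbert--Schmidt operators. The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ gives $\rho_{T^{1/2}}(F\cup W)\le1/4$, so $\rho_{T^{1/2}}(V)\le3/4$. In the weak limit, $\|aT^{1/2}a^*-T^{1/2}\|_2\le3/4$. But $a$ commutes with $G$, so $\|aT^{1/2}a^*\|_2\le\|aT^{1/2}\|_2=\|a\xi\|<1/4$, a contradiction.
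\end{proof}

We now drop compatibility. Let $G$ be metrisable and abelian. Let $Y$ be the compact group of all its characters, and $\widehat G\subseteq Y$ the set of continuous ones. If $(U_n)$ is a decreasing basis of neighbourhoods, then $\widehat G$ is the increasing union of the compact equicontinuous sets
\[
X_n=\{\chi\in Y:|\chi-1|\le1\text{ on }U_n\}.
\]
A unitary action of $G$ extends to a $*$-representation of $C(Y)$. Each vector $\xi$ has a spectral measure $\mu_\xi$, the Radon measure on $Y$ with $\langle g\xi,\xi\rangle=\int\chi(g)\,d\mu_\xi(\chi)$. The spectral measure of $[\xi_i]$ is the weak$^*$ ultralimit of the $\mu_{\xi_i}$. We say that \emph{Bochner's theorem holds for $G$} if $\mu_\xi$ is carried by $\widehat G$ whenever the action is continuous.

We shall use two classical results.

\begin{fct}[Russo--Dye]
The closed unit ball of a unital $C^*$-algebra is the closed convex hull of its unitaries.
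\end{fct}

\begin{fct}[Poincar\'e--Miranda]
Let $f\colon[0,N]^n\to[0,1]^n$ be continuous, with $f_k(x)=0$ when $x_k=0$ and $f_k(x)=1$ when $x_k=N$. Then $f$ takes the value $(1/2,\dots,1/2)$.
\end{fct}

\begin{thm}\label{thm:Bochner}
For a metrisable abelian group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The representations of $G$ admit an elementary presentation.
\item[(ii)] They admit a presentation that is closed under ultraproducts.
\item[(iii)] Bochner's theorem holds for $G$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(iii)$\Rightarrow$(i). Let $X$ be the topological sum of the locally compact spaces $X_n\setminus X_{n-1}$, where $X_{-1}=\varnothing$. Each $g\in G$ defines a continuous unimodular function on $X$. The finite Radon measures on $X$ are exactly the finite Radon measures on $Y$ carried by $\widehat G$, and these have continuous Fourier transforms. By (iii) and the spectral theorem, representations of $G$ are thus the same as non-degenerate $*$-representations of $C_0(X)$, with the same intertwiners.

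By \cite[Section~1]{BG}, the non-degenerate $*$-representations $\pi$ of a Banach $*$-algebra with an approximate identity $(e_\alpha)$ of norm one form an elementary class. The sorts are the closed images of the unit ball under the operators $\pi(a)$, and these operators are named. On each sort, $g$ is a uniform limit of the $\pi(ge_\alpha)$, so we have a presentation.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails. The spectral measure $\nu$ of some vector of some representation then gives positive mass to a compact set $C\subseteq Y\setminus\widehat G$. So $E=L^2(C,\nu)$ is a non-zero representation. Choose a vector sort $S$ and a non-zero $\xi\in S(E)$. Put
\[
\mu=\mu_\xi,\qquad\eps=\|\xi\|/5,\qquad K=\cconv S(E).
\]
Multiplication by a unimodular Borel function is an automorphism of $E$, and so preserves $K$. By convexity, $fK\subseteq K$ for every Borel function $f$ with $|f|\le1$.

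If $H$ is a logical ultrapower of $E$, then $\prodU K\subseteq H$. Indeed, if $[\eta_i]\perp H$, then $\lim_\cU\sup_{\zeta\in S(E)}|\langle\eta_i,\zeta\rangle|=0$, and the supremum over $K$ is the same.

\emph{Step 1. There is a finite Borel partition $\cP$ of $C$ such that every $\zeta\in8K$ with $\|1_A\zeta\|^2\le\mu(A)$ for all $A\in\cP$ satisfies $d(\zeta,K)<\eps$.}

Otherwise, choose counterexamples $\zeta_\cP$, and take an ultrapower along the partitions, ordered by refinement. Then $\zeta=[\zeta_\cP]\in H$. For continuous $f\ge0$ we have $\int f\,d\mu_{\zeta_\cP}\le\sum_{A\in\cP}\mu(A)\sup_Af$, whence $\mu_\zeta\le\mu$.

Identify $\xi$ with its diagonal image, which belongs to $S(H)$. The map $f\xi\mapsto f\zeta$, for $f\in C(Y)$, is contractive. Extended by zero on the orthogonal complement of its domain, it gives a contraction in the commutant of $G$ on $H$. The unitaries of this commutant preserve $S(H)$. By Russo--Dye and \eqref{eq:Logical},
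\[
\zeta\in\cconv S(H)\subseteq\prodU K,
\]
contrary to the choice of the $\zeta_\cP$.

Fix such a $\cP$ and discard its $\mu$-null members. The vectors to which we apply Step~1 will vanish on them. Let $\delta=\frac14\min_{A\in\cP}\sqrt{\mu(A)}$.

\emph{Step 2. For some $N\ge1$, each $A\in\cP$ splits into $N$ Borel sets, called cells, such that $\|1_B\zeta\|\le\delta$ for every cell $B$ and every $\zeta\in K$.}

Cells may be empty. By compactness, it suffices to find, for each $\chi\in C$, an open $O\ni\chi$ such that $\|1_O\zeta\|\le\delta$ for all $\zeta\in K$. If there is none, choose counterexamples $\zeta_O$ and take an ultrapower as $O$ shrinks to $\chi$. The spectral measure of $[1_O\zeta_O]\in\prodU K\subseteq H$ is a non-zero point mass at $\chi$. Since $H$ is a representation, $\chi$ is continuous, which contradicts $\chi\in C$.

For $m\in\{0,\dots,N\}^\cP$, call a vector \emph{$m$-sparse} if in each $A\in\cP$ it is supported on at most $m_A$ cells. Call $D\subseteq\cP$ \emph{$m$-feasible} if some $m$-sparse $\zeta\in K$ satisfies $\|1_A\zeta\|\ge\frac12\sqrt{\mu(A)}$ for all $A\in D$. Write $\mu(D)$ for $\mu(\bigcup D)$. Choose an $m$-feasible set $D_m$ of maximal measure, with witness $\zeta_m$, and let
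\[
D_m^+=D_m\cup\{A\in\cP:m_A=N\}.
\]

\emph{Step 3. If $|m_A-m'_A|\le1$ for all $A$, then $\mu(D_{m'}^+\setminus D_m)\le4\eps^2$.}

Let $D=D_m\cup D_{m'}^+$. Define $\zeta$ to be $2\zeta_m$ on the members of $D_m$, $4\zeta_{m'}$ on those of $D_{m'}\setminus D_m$, $2\xi$ on the remaining members of $D$, and zero elsewhere. Then $\zeta\in8K$. In a set $A$ of the second or third kind, $\zeta$ uses at most $m_A+1$ cells. We make it $m$-sparse by setting it to zero on one cell of each such $A$, where necessary. By Step~2, we still have $\|1_A\zeta\|\ge\sqrt{\mu(A)}$ for every $A\in D$. Scale $\zeta$ down on each $A\in D$ to obtain equality.

Step~1 now provides $\zeta'\in K$ with $\|\zeta-\zeta'\|<\eps$. Multiplying it by the indicator of $\{\zeta\ne0\}$, we may assume that it is $m$-sparse. It witnesses that
\[
D'=\bigl\{A\in D:\|1_A(\zeta-\zeta')\|\le\tfrac12\sqrt{\mu(A)}\bigr\}
\]
is $m$-feasible, and $\mu(D\setminus D')\le4\|\zeta-\zeta'\|^2\le4\eps^2$. By maximality, $\mu(D)\le\mu(D_m)+4\eps^2$, as claimed.

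\emph{Step 4.} For $x\in[0,N]^\cP$, let $m$ be obtained by rounding the coordinates of $x$ up or down, independently, so that $m$ has mean $x$. Let $f_A(x)$ be the probability that $A\in D_m^+$. This is continuous in $x$. It equals $0$ when $x_A=0$, and $1$ when $x_A=N$. By Poincar\'e--Miranda, there is $x$ with $f_A(x)=1/2$ for every $A$.

Let $m$ and $m'$ be independent roundings of this $x$. They differ by at most one in each coordinate, so Step~3 gives
\[
\tfrac14\|\xi\|^2=\mathbb E\,\mu(D_{m'}^+\setminus D_m^+)\le4\eps^2=\tfrac4{25}\|\xi\|^2,
\]
which is absurd.
\end{proof}

\begin{exm}
Let $G$ be the additive group of the real Hilbert space $\ell^2$, with orthonormal basis $(e_n)$. Every continuous character tends to $1$ along $(e_n)$, whereas the positive definite function $e^{-\|x\|^2}$ does not. By dominated convergence, Bochner's theorem fails. No presentation of the representations of $\ell^2$, in any language, is therefore closed under ultraproducts.
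\end{exm}

\begin{exm}
In a representation of $\mathbb Z^{\mathbb N}$, the vectors fixed by an open subgroup are dense, so Bochner's theorem holds. This group thus admits an elementary presentation. By Proposition~\ref{prp:Power} and Theorem~\ref{thm:Main}, no elementary presentation of its representations is compatible.
\end{exm}

\begin{qst}
Which non-abelian Polish groups admit an elementary presentation, not necessarily compatible?
\end{qst}

\section{Property (T)}\label{sec:T}

Recall that $(Q,\eps)$ is a \emph{Kazhdan pair} if every representation with a unit vector satisfying $\rho_\xi(Q)<\eps$ has a non-zero invariant vector. Property (T) asks for such a pair with $Q$ compact.

Let $G$ be Kazhdan at the identity. Fix a compatible elementary presentation whose vector sorts are respected by contractive intertwiners. This may be the one of Theorem~\ref{thm:Main} or, when $G$ is locally compact, the one of \cite{BG}. Let $p$ be the projection onto the space $E^G$ of invariant vectors, and put
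\[
\Fix_S(E)=S(E)\cap E^G=p\,S(E).
\]

\begin{fct}[see \cite{Go}]\label{fct:Definable}
In an elementary class, a non-empty closed subset of a sort, given in each model and respected by elementary embeddings, is definable if and only if it commutes with ultraproducts.
\end{fct}

Property (T) is characterised by definability in \cite{Go} for countable groups, and in \cite[Section~4]{BG} for compactly generated locally compact groups. The following extends both results.

\begin{thm}
Under these hypotheses, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Fix_S$ is definable for every vector sort $S$.
\item[(ii)] $(\prodec_\cU E_i)^G=\prodB_\cU E_i^G$ for all ultraproducts.
\item[(iii)] For every neighbourhood $W$ there is a finite $F\subseteq G$ such that $(F\cup W,1/2)$ is a Kazhdan pair.
\end{enumerate}
They hold if $G$ has property (T). For every locally compact $G$, they are equivalent to property (T).
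\end{thm}

\begin{proof}
The inclusion $\supseteq$ in (ii) always holds. The sets $\Fix_S(E)$ span a dense subspace of $E^G$, so (i) implies (ii) by Fact~\ref{fct:Definable}. Conversely, under (ii), an invariant vector $[\xi_i]$ with $\xi_i\in S(E_i)$ equals $[p\xi_i]$. So $\Fix_S$ commutes with ultraproducts, and (i) follows.

Suppose that (iii) fails for $W$. For each finite $F$, choose a representation $E_F$ without non-zero invariant vectors, and a unit vector $\xi_F\in E_F$ with $\rho_{\xi_F}(F\cup W)<1/2$. Take an ultraproduct as $F$ increases. By Lemma~\ref{lem:Ec}, the projection $\xi'$ of $[\xi_F]$ to $\prodec_\cU E_F$ has norm at least $\sqrt3/2$. It satisfies $\rho_{\xi'}(G)\le1/2$. By Lemma~\ref{lem:Smooth} with $\sigma=0$, it is within $1/2$ of an invariant vector, which must be non-zero. So (ii) fails.

Suppose that (ii) fails. There is then an invariant vector $[\xi_i]\in\prodec_\cU E_i$ such that, for most $i$, $\|\xi_i\|=1$ and $\xi_i\perp E_i^G$. Given $\eps>0$, choose an open neighbourhood $W$ with $\lim_\cU\rho_{\xi_i}(W)<\eps$. For every finite $F\ni1$ we have $\lim_\cU\rho_{\xi_i}(FW)<\eps$, so $(FW,\eps)$ is not a Kazhdan pair. Taking $\eps=1/2$, we see that (iii) fails. Since every compact set is contained in some $FW$, property (T) fails as well.

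Finally, if $G$ is locally compact, then (iii) with $W$ compact gives property (T).
\end{proof}

\end{document}
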